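# Twisted Frobenius–Schur indicators and Kashina's exponent conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sage and Vega proved that the $m$-th twisted Frobenius–Schur indicator of a semisimple Hopf algebra $H$ lies in $\mathbb Z[\zeta_m]$. We bound the conductor and the period of these indicators in terms of $N=\dim H$, by bounding the twisted exponent. If $H$ is weakly group-theoretical, every twisted exponent divides $N$. This proves Kashina's conjecture for that class, which contains all semisimple Hopf algebras of dimension $p^aq^b$. If $H$ has an invariant Hopf order, the twisted exponent divides $2N$. For arbitrary $H$ it divides $N^2$.

## 1. Introduction

Let $H$ be a semisimple Hopf algebra of dimension $N$ over an algebraically closed field of characteristic zero, which we may take to be $\mathbb C$. Let $\tau$ be a Hopf automorphism of order $r$. For $m$ divisible by $r$, put
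$$h^{[m,\tau]}=h_1\tau(h_2)\cdots\tau^{m-1}(h_m),\qquad \nu_m(\chi,\tau)=\chi(\Lambda^{[m,\tau]}),$$
where $\Lambda$ is the normalized integral and $\chi$ is a character. The *twisted exponent* $\exp_\tau(H)$ is the least $j\ge1$ such that $h^{[rj,\tau]}=\varepsilon(h)1$ for all $h$. It divides every such $j$ [SV2]. For $\tau=\mathrm{id}$ it is the exponent $\exp(H)$.

### Previous results

Sage and Vega [SV1] realized $\nu_m(\chi,\tau)$ as the trace of an operator of order dividing $m$, so that $\nu_m(\chi,\tau)\in\mathbb Z[\zeta_m]$. Extending [KSZ], they later proved [SV2] that
$$\nu_{rj}(\chi_V,\tau)=\tfrac1N\operatorname{tr}\big(q_\tau^{\,j}\mid V\otimes H^*\big)\tag{1}$$
for an operator $q_\tau$ of order dividing $\exp_\tau(H)$. Thus the twisted exponent controls the indicators. Montgomery, Vega and Witherspoon [MVW] related it to the exponent of a Hopf algebra of dimension $rN$.

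Kashina conjectured that $\exp(H)\mid N$ (see [EG, Conjecture 4.6]). The best results I know of are these.

* Etingof and Gelaki [EG] proved $\exp(H)\mid N^3$. With [MVW] this gives $\exp_\tau(H)\mid r^2N^3$.
* Czenky, Plavnik and Schopieray [CPS] bound orders of twists in modular categories in terms of the global dimension and formal codegrees. Bounds valid for all integral fusion categories of dimension $N$ cannot be better than $N^2$, which $\mathrm{Vec}_{\mathbb Z/N}^\omega$ attains. Through [MVW] they can give at best $\exp_\tau(H)\mid rN^2$.
* Li and Li [LL] proved Kashina's conjecture in 2026 when $\operatorname{Rep}H$ is group-theoretical.

### New results

**Theorem A.** *If $\operatorname{Rep}H$ is weakly group-theoretical, then $\exp_\tau(H)\mid N$ for every $\tau$. In particular, Kashina's conjecture holds for $H$.*

The bound is attained by $\mathbb C[\mathbb Z/N]$ with $\tau=\mathrm{id}$. Weakly group-theoretical categories were introduced in [ENO]. The class contains Nikshych's non-group-theoretical examples [Ni] and, by [ENO], all semisimple Hopf algebras of dimension $p^aq^b$. I know of no semisimple Hopf algebra outside it.

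A *Hopf order at $p$* is a form of $H$ that is a finite free Hopf algebra over the local ring of a number field at a prime above $p$. We write $v_p$ for a $p$-adic valuation with $v_p(p)=1$.

**Theorem B.** *If $H$ has a $\tau$-stable Hopf order at $p$, then $v_p(\exp_\tau H)\le v_p(2N)$.*

This makes no assumption on the structure of $\operatorname{Rep}H$. Hopf orders do not always exist [CM].

**Theorem C.** *For every $H$ and $\tau$, we have $\exp_\tau(H)\mid N^2$.*

What is new in Theorem C is that the bound is independent of $r$. In view of [CPS], I claim no novelty for a quadratic bound when $\tau=\mathrm{id}$.

These theorems sharpen the Sage–Vega theorem as follows.

**Corollary D.** *Put $M=N$ if $\operatorname{Rep}H$ is weakly group-theoretical. Otherwise put $M=\gcd(2N,N^2)$ if $H$ has a $\tau$-stable Hopf order at each prime dividing $N$, and $M=N^2$ in the remaining case. Then $j\mapsto\nu_{rj}(\chi,\tau)$ has period dividing $M$, $\nu_{rM}(\chi,\tau)=\chi(1)$, and*
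$$\nu_{rj}(\chi,\tau)\in\mathbb Z[\zeta_n],\qquad n=\gcd\Big(rj,\ \frac{M}{\gcd(j,M)}\Big).$$
*In particular $n\mid M$ and $n^2\mid rM$.*

*Proof.* The theorems give $q_\tau^M=1$. By (1), the first two claims hold and the indicator lies in $\mathbb Q(\zeta_{M/\gcd(j,M)})$. It also lies in $\mathbb Z[\zeta_{rj}]$, and the intersection is $\mathbb Z[\zeta_n]$. If $p\mid n$, then $2v_p(n)\le v_p(rj)+v_p(M)-v_p(j)=v_p(rM)$. ∎

Kashina's conjecture for arbitrary $H$ is not proved here.

## 2. Reduction to twists

For a semisimple Hopf algebra $K$ we have $S^2=\mathrm{id}$. Let $\mathcal Z(K)$ be the modular category of left Yetter–Drinfeld modules. The compatibility condition is
$$k_1x_{-1}\otimes k_2x_0=(k_1x)_{-1}k_2\otimes(k_1x)_0.\tag{2}$$
The braiding is $c(x\otimes y)=x_{-1}y\otimes x_0$. The twist is the partial trace of $c$ over the second factor, namely $\theta(x)=x_{-1}x_0$. On a simple object $X$ it is a root of unity $\theta_X$. We write $d_X=\dim X$.

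For a $K$-module $V$, give $I(V)=K\otimes V$ the coaction $\Delta\otimes1$ and the action $h(k\otimes v)=h_1kS(h_3)\otimes h_2v$. Then $I$ is right adjoint to the forgetful functor, so every simple object occurs in $I(K)$. On $I(V)$ we have $\theta(k\otimes v)=k_1\otimes k_2v$, and hence
$$\theta^m(k\otimes v)=k_1\otimes k_2\cdots k_{m+1}v.\tag{3}$$

Now let $K=\bigoplus_{n\in\mathbb Z/r}He_n$ be the smash coproduct used in [MVW]. The $e_n$ are central orthogonal idempotents, and
$$\Delta(he_n)=\sum_{i+j=n}h_1e_i\otimes\tau^i(h_2)e_j .$$
This Hopf algebra is semisimple of dimension $rN$. The $e_n$ act on Yetter–Drinfeld modules by morphisms. So each simple $X\in\mathcal Z(K)$ has a *degree*: the $n$ for which $e_n$ acts as the identity.

**Lemma 2.1.** *If $\theta_X^{rj}=1$ for all simple $X\in\mathcal Z(K)$ of degree $1$, then $\exp_\tau(H)\mid j$.*

*Proof.* The object $I(He_1)$ has degree $1$. Apply $\varepsilon\otimes1$ to (3) with $m=rj$, $k=he_0$ and $v=e_1$. This gives $h^{[rj,\tau]}e_1=\varepsilon(h)e_1$. ∎

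The category $\operatorname{Rep}K$ is a $\mathbb Z/r$-extension of $\operatorname{Rep}H$, so it is weakly group-theoretical if $\operatorname{Rep}H$ is [ENO, Proposition 4.1]. A $\tau$-stable Hopf order $\mathcal H$ of $H$ gives the Hopf order $\bigoplus\mathcal He_n$ of $K$. Theorems A and B therefore follow from Lemma 2.1 and the next two statements, applied to $K$ in place of $H$.

**Theorem A′.** *If $\operatorname{Rep}H$ is weakly group-theoretical, then $\theta_X^N=1$ for all simple $X\in\mathcal Z(H)$.*

**Theorem B′.** *If $H$ has a Hopf order at $p$, then $v_p(\operatorname{ord}\theta_X)\le v_p(2N)$ for all simple $X\in\mathcal Z(H)$.*

## 3. Proof of Theorem A′

### 3.1. The core

Choose a maximal Tannakian subcategory $\operatorname{Rep}G\subset\mathcal Z(H)$. Its de-equivariantization $\mathcal D=\bigoplus_{g\in G}\mathcal D_g$ is an integral, faithfully graded, ribbon $G$-crossed category with $\mathcal D^G=\mathcal Z(H)$. The neutral component $\mathcal D_1$, called the core, is modular of dimension $N_0^2$, where $N_0=N/|G|$. See [Ki] and [DGNO, §§4–5]. We may assume that the tensor product and the $G$-action are strict [Ga].

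Natale [Na, Theorem 1.1] proved that *the core of an integral weakly group-theoretical braided fusion category is pointed*. This applies to $\mathcal Z(H)$ by [ENO, Proposition 4.1]. So $\mathcal D_1$ is given by a finite abelian group $A$ of order $N_0^2$ and a quadratic form $q$ with nondegenerate bicharacter $\langle\,,\rangle$. In particular $N_0$ is an integer. We need two properties of $A$.

* (i) $A$ has no nonzero $G$-stable subgroup on which $q=1$. The equivariantization of such a subgroup would be a larger Tannakian subcategory.
* (ii) $A$ has a subgroup $Q=Q^\perp$ on which $q=1$. Indeed, $\mathcal D_1$ is Witt equivalent to $\mathcal Z(H)$, hence Witt trivial, and a pointed Witt trivial category has a Lagrangian subgroup [DMNO, §5].

Let $\ell$ be the exponent of $A$. Put $\ell'=\ell$ if $\ell$ is odd and $\ell'=2\ell$ if $\ell$ is even. In both cases $\ell\mid\binom{\ell'}2$. We will prove that $\theta_X^{\ell'|G|}=1$ and that $\ell'\mid N_0$.

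For $Y\in\mathcal D_h$, write $c^\times_{Y,Y'}:Y\otimes Y'\to h(Y')\otimes Y$ for the crossed braiding and $\vartheta_Y:Y\to h(Y)$ for the crossed twist. If $h$ has order $n$, put
$$\Theta_Y=\vartheta_{h^{n-1}Y}\cdots\vartheta_{hY}\vartheta_Y .$$
This is a natural automorphism of $Y$, so it is a scalar when $Y$ is simple.

On the degree $h$ component of an equivariant object, the ordinary twist is $u_h\vartheta$, where $u$ is the equivariant structure. By naturality of $\vartheta$,
$$\theta^{\operatorname{ord}(h)}=\Theta\quad\text{on the component of degree }h.\tag{4}$$
This holds in $\mathcal D^G$, and also in each of the ribbon categories $\mathcal B_g=(\bigoplus_i\mathcal D_{g^i})^{\langle g\rangle}$. In particular the scalars $\Theta_Y$ are roots of unity.

### 3.2. An invariant of each component

For a simple $Y\in\mathcal D_h$, let $\Sigma=\{a\in A:a\otimes Y\cong Y\}$. Since $a\otimes Y\cong Y\otimes a$, we have $Y\otimes Y^*\cong Y^*\otimes Y\cong\bigoplus_{a\in\Sigma}a$. Hence $|\Sigma|=d_Y^2$. Every simple object of $\mathcal D_h$ has the form $a\otimes Y$.

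**Lemma 3.1.** *The scalar $\omega(h):=\Theta_Y^{\ell'}$ does not depend on the simple object $Y\in\mathcal D_h$. Moreover $\Sigma=(h-1)A$.*

*Proof.* Let $m_{a,Y}=c^\times_{Y,a}c^\times_{a,Y}:a\otimes Y\to h(a)\otimes Y$. For $b\in A$, the hexagon axioms give
$$m_{a,Y\otimes b}=\langle a,b\rangle\; m_{a,Y}\otimes1_b .\tag{5}$$
The balancing axiom reads $\vartheta_{a\otimes Y}=q(a)(1\otimes\vartheta_Y)m_{a,Y}$. Iterating it $n=\operatorname{ord}(h)$ times gives
$$\psi(a):=\Theta_{a\otimes Y}/\Theta_Y=q(a)^n\,m_{h^{n-1}a,Y}\cdots m_{a,Y}.$$
Replace $Y$ by $Y\otimes b$ and use (5). We obtain $\psi(a+b)=\psi(a)\psi(b)\beta(a,b)$, where $\beta(a,b)=\prod_{i=0}^{n-1}\langle h^ia,b\rangle$ is a bicharacter. Hence
$$1=\psi(\ell'a)=\psi(a)^{\ell'}\beta(a,a)^{\binom{\ell'}2}=\psi(a)^{\ell'} .$$
This proves the first claim.

The isomorphisms $m_{a,Y}$ show that $(h-1)A\subset\Sigma$. Suppose $a\in A^h$ and $b\in\Sigma$. Then $m_{a,Y}=\iota\otimes1_Y$ for some isomorphism $\iota:a\to h(a)$. Naturality with respect to $Y\otimes b\cong Y$, together with (5), gives $\langle a,b\rangle=1$. So $\Sigma\subset(A^h)^\perp=(h-1)A$. ∎

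The next lemma is the main step. Its proof writes the braiding as a Gauss sum, as in the Gaussian braid representations studied in [GR].

**Lemma 3.2.** *If $g$ has order $n$ and $s\mid n$, then $\omega(g^s)=\omega(g)^s$.*

*Proof.* Assume $s>1$, and let $X\in\mathcal D_g$ be simple, with stabilizer $\Sigma$. Since $g(X)\cong X$ and $\langle g\rangle$ is cyclic, $X$ lifts to $\mathcal B_g$. Let $\theta$ be the twist of a lift and $c\in\operatorname{End}_{\mathcal D}(X\otimes X)$ its braiding.

*Step 1: a formula for $c$.* For $a\in\Sigma$ choose an isomorphism $l_a:a\otimes X\to X$, and put
$$r_a=l_a\,(c^\times_{a,X})^{-1}:X\otimes a\to X,\qquad U_a=(r_a\otimes1)(1\otimes l_a^{-1}).$$
Under $\operatorname{End}(X\otimes X)\cong\operatorname{Hom}(X^*\otimes X,X\otimes X^*)$, the $U_a$ become nonzero maps factoring through the distinct simple summands. So they form a basis. We have $U_0=1$. For $a\ne0$ the partial trace of $U_a$ vanishes, because $\operatorname{Hom}(\mathbf 1,a)=0$.

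The group $\Sigma$ acts on the algebra $\operatorname{End}(X\otimes X)$ by
$$\alpha_b(T)=(l_b\otimes1)(1_b\otimes T)(l_b^{-1}\otimes1).$$
The space $\operatorname{Hom}(b\otimes X\otimes a,X)$ is one-dimensional, so $\alpha_b(U_a)=\kappa(b,a)U_a$ for a character $\kappa(\cdot,a)$ of $\Sigma$. Directly from the definitions,
$$(U_b\otimes1)(1\otimes\alpha_b(T))=(1\otimes T)(U_b\otimes1).\tag{6}$$

Naturality of the crossed braiding in its first variable and the hexagon axiom give
$$c\,(l_b\otimes1)=(1\otimes l_b)(c^\times_{b,X}\otimes1)(1_b\otimes c).$$
Equivalently,
$$\alpha_b(c)=U_b\,c .\tag{7}$$
Applying $\alpha_a$ to (7) gives $U_{a+b}=\kappa(a,b)U_bU_a$. Therefore $U_{jb}=\kappa(b,b)^{\binom j2}U_b^j$, and so $U_b^{\ell'}=1$.

Write $c=\sum t_aU_a$. Comparing the coefficients of $U_b$ in (7) gives $\kappa(b,b)t_b=t_0$. Taking the partial trace of $c$ gives $\theta=t_0d_X$. Thus
$$\tilde c:=\theta^{-1}c=\frac1{d_X}\sum_{a\in\Sigma}\kappa(a,a)^{-1}U_a .\tag{8}$$
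Since $d_X$ is an integer, the coefficients in (8) lie in $F=\mathbb Q(\zeta_{\ell'})$.

*Step 2: a finite group.* Let $\Gamma\subset\operatorname{Aut}_{\mathcal D}(X^{\otimes s})$ be generated by the $U_a$ acting on pairs of adjacent factors. By (6) and the formula for $U_{a+b}$, the generators commute up to $\ell$-th roots of unity. Hence $x\mapsto x^{\ell'}$ is a homomorphism on $\Gamma$. It is trivial on the generators, so $\Gamma$ is finite of exponent dividing $\ell'$.

Let $Y\in\mathcal D_{g^s}$ be a simple summand of $X^{\otimes s}$, and let $W$ be an irreducible $\Gamma$-submodule of $\operatorname{Hom}(Y,X^{\otimes s})$. By Brauer's splitting field theorem, $W$ has a basis in which $\Gamma$ acts by matrices over $F$. Let $\tilde c_i$ denote $\tilde c$ acting on factors $i$ and $i+1$. By (8), the $\tilde c_i$ preserve $W$ and also act by matrices over $F$.

*Step 3: the twist of $X^{\otimes s}$.* In the ribbon category $\mathcal B_g$,
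$$\theta_{X^{\otimes s}}=\theta^s(c_1\cdots c_{s-1})^s=\theta^{s^2}(\tilde c_1\cdots\tilde c_{s-1})^s .$$
Raise this to the power $n/s$ and use (4). We find that $(\tilde c_1\cdots\tilde c_{s-1})^n$ acts on $W$ as the scalar
$$z=\Theta_Y\Theta_X^{-s}.$$
So $z$ is a root of unity in $F$. We must show that $z^{\ell'}=1$. If $\ell$ is even, this is immediate.

If $\ell$ is odd, we know $z^{2\ell}=1$, and it remains to show that $z$ has odd order. Here $|\Gamma|$ is odd, so $\dim W$ is odd. By the braid relations, the $\tilde c_i$ all have the same determinant $\delta\in F$ on $W$, and
$$z^{\dim W}=\delta^{(s-1)n}.$$
So $\delta$ is a root of unity in $F$, and $\delta^2$ has odd order. Since $s\mid n$, the number $(s-1)n$ is even. Hence $z$ has odd order. ∎

### 3.3. The role of the Hopf algebra

**Lemma 3.3.** *There are subgroups $G_1,G_2$ with $G=G_1G_2$ such that $\omega(h)=1$ whenever $h$ has a fixed point on $G/G_1$ or on $G/G_2$.*

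*Proof.* Let $\Phi_1,\Phi_2$ be the forgetful functors from $\mathcal Z(H)$ to $H$-modules and to $H$-comodules. Up to reversing the braiding, each identifies $\mathcal Z(H)$ with the Drinfeld center of its target. Let $I_i$ be the right adjoint of $\Phi_i$, and put $L_i=I_i(\mathbf 1)$.

The twist on $L_i$ is trivial, by (3) and its dual. Since $\Phi_2(L_1)$ is the regular comodule, $\dim\operatorname{Hom}(L_1,L_2)=1$.

The right adjoint of a central tensor functor takes $\mathbf 1$ to a connected étale algebra [DMNO, Lemma 3.5]. Apply this to $\Phi_i|_{\operatorname{Rep}G}$. It shows that the largest subobject of $L_i$ lying in $\operatorname{Rep}G$ is $\operatorname{Fun}(G/G_i)$ for some subgroup $G_i$. Then
$$|G_1\backslash G/G_2|\le\dim\operatorname{Hom}(L_1,L_2)=1,$$
so $G=G_1G_2$.

Let $L_{i,h}\in\mathcal D_h$ be the degree $h$ component of $L_i$. For $E\in\operatorname{Rep}G$, the double braiding acts on $E\otimes L_{i,h}$ through the action of $h$ on $E$. Both $E$ and $L_i$ have trivial twist, so
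$$\operatorname{tr}\theta_{E\otimes L_i}=\sum_{h\in G}\dim(L_{i,h})\chi_E(h).$$
On the other hand, $E\otimes L_i\cong I_i(\Phi_iE)$, and $\operatorname{tr}\theta_{I_i(V)}=N\dim\operatorname{Hom}(V,\mathbf 1)$ by [NS, Theorem 4.1] with $n=1$. Hence the sum equals $N\dim E^{G_i}$.

This holds for all $E$, and $h\mapsto\dim L_{i,h}$ is a class function. Therefore
$$\dim L_{i,h}=N_0\cdot\#\{\text{fixed points of }h\text{ on }G/G_i\}.$$
If $h$ has a fixed point, then $L_{i,h}\neq0$. By (4), $\Theta=1$ on $L_{i,h}$, so $\omega(h)=1$. ∎

**Lemma 3.4.** *For every simple $X\in\mathcal Z(H)$, we have $\theta_X^{\ell'|G|}=1$.*

*Proof.* The counting below amounts to the divisibility theorem for factorized groups in [LL].

Choose $g$ such that $X$ has a nonzero component of degree $g$, and let $n=\operatorname{ord}(g)$. By (4), $\theta_X^{n\ell'}=\omega(g)$. The group $G$ acts transitively on $G/G_1\times G/G_2$, with stabilizers of order $\mu=|G_1\cap G_2|$.

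Take a $\langle g\rangle$-orbit of length $s_1$ in $G/G_1$ and one of length $s_2$ in $G/G_2$. By Lemmas 3.2 and 3.3, $\omega(g)^{\gcd(s_1,s_2)}=1$. The element $g^{\operatorname{lcm}(s_1,s_2)}$ fixes a point of the product, so $n\mid\mu\operatorname{lcm}(s_1,s_2)$. Together these give
$$\theta_X^{\ell'\mu s_1s_2}=1 .$$
Multiply over all pairs of orbits, and use $\mu[G:G_1][G:G_2]=|G|$. ∎

**Lemma 3.5.** *$\ell'$ divides $N_0$.*

*Proof.* Let $A_p$ and $Q_p$ be the $p$-parts of $A$ and $Q$. Suppose that $A_p$ has exponent $p^j$ with $j\ge2$, and put $B=p^{j-1}A_p\ne0$. Then $\langle B,B\rangle=1$, so $q|_B$ is a character. Its kernel is $G$-stable, hence zero by (i).

It follows that $B\cap Q=0$, and so $p^{j-1}Q_p=0$. But then $B\subset Q^\perp=Q$, a contradiction. Thus $\ell$ is square-free. Since $|A|=N_0^2$, we get $\ell\mid N_0$.

It remains to show that $4\mid N_0$ when $\ell$ is even, that is, to exclude $A_2\cong(\mathbb Z/2)^2$. In that case $Q_2=\{0,x\}$, and by (i) some $g$ has $y=gx\neq x$. Now $q(x)=q(y)=1$ and $q(x+y)=-1$, so $g$ interchanges $x$ and $y$. Hence $|(g-1)A_2|=2$. But by Lemma 3.1, $|(g-1)A|=d_Y^2$ for simple $Y\in\mathcal D_g$, and this is a perfect square. ∎

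Since $N=N_0|G|$, Lemmas 3.4 and 3.5 prove Theorem A′, and hence Theorem A.

## 4. Proof of Theorem B′

We detect the order of a root of unity through its Kähler differential, an idea familiar from Fontaine [Fo]. We then average twice, as in proofs of rigidity: once with an integral of $H$ and once with an integral of $H^*$. The two normalizing constants have product $N$.

Let $\mathcal H$ be a Hopf order over the local ring $R$, and let $\zeta$ be the twist of a simple object. After enlarging the number field, we may assume $\zeta\in R$. Let $X$ be the kernel of $\theta-\zeta$ on the lattice $\mathcal H\otimes_R\mathcal H\subset I(H)$. It is a nonzero $R$-free Yetter–Drinfeld $\mathcal H$-module with twist $\zeta$. Let $\partial:R\to\Omega=\Omega_{R/\mathbb Z}$ be the universal derivation.

**Proposition 4.1.** *$N\,\partial\zeta=0$.*

*Proof.* Since $R$ is a principal ideal domain, there are integrals $\Lambda\in\mathcal H$ and $\lambda\in\mathcal H^*$ with $\lambda(\Lambda)=1$ [LS]. In this proof $\Lambda$ is not normalized. Because $H$ is semisimple, both integrals are two-sided, $\lambda$ is a trace, and the iterated coproducts of $\Lambda$ are cyclically invariant. Put $\alpha=\varepsilon(\Lambda)$ and $\beta=\lambda(1)$. By the Larson–Radford trace formula, $\alpha\beta=\operatorname{tr}(S^2)=N$.

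*Step 1: a derivation on module maps.* Consider $\mathcal H$-modules with a chosen finite $R$-basis, and give tensor products the product basis. For an $R$-linear map $f$, define $\partial f$ entrywise. For $T\in\operatorname{Hom}_R(V,W)\otimes\Omega$, put
$$E(T)=\Lambda_1\,T\,S(\Lambda_2).$$
Then $E(T)$ is $\mathcal H$-linear, and $E$ commutes with composition by $\mathcal H$-linear maps on either side. Also
$$E(T\otimes1)=\Lambda_1TS(\Lambda_4)\otimes\Lambda_2S(\Lambda_3)=E(T)\otimes1 .$$
By cyclic invariance and $S^2=\mathrm{id}$,
$$E(1\otimes T)=\Lambda_1S(\Lambda_4)\otimes\Lambda_2TS(\Lambda_3)=\Lambda_2S(\Lambda_1)\otimes\Lambda_3TS(\Lambda_4)=1\otimes E(T).$$
Finally, $E$ commutes with the partial trace $\operatorname{tr}_2$ over the second factor, since $S(h_2)h_1=\varepsilon(h)1$.

For $\mathcal H$-linear $f$, put $\dot f=E(\partial f)$. By the above, $f\mapsto\dot f$ satisfies the Leibniz rule for both composition and tensor product.

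Let $c_V:X\otimes V\to V\otimes X$ be the module isomorphism $x\otimes v\mapsto x_{-1}v\otimes x_0$. Since $\operatorname{tr}_2(c_X)=\zeta\,1_X$, we have
$$\operatorname{tr}_2(\dot c_X)=\alpha\,\partial\zeta\cdot1_X .\tag{9}$$

*Step 2: naturality of $\dot c$.* For $\mathcal H$-linear $f:V\to W$, differentiate the identity $c_W(1\otimes f)=(f\otimes1)c_V$. The two terms containing $\dot f$ cancel, because $\dot f$ is $\mathcal H$-linear. Hence $u_V=c_V^{-1}\dot c_V$ is natural in $V$.

Taking $V=\mathcal H$, we see that all the $u_V$ are given by the action of a single element $u\in\operatorname{End}_R(X)\otimes\mathcal H\otimes\Omega$. Put
$$b=(1\otimes\lambda)(u)\in\operatorname{End}_R(X)\otimes\Omega .$$
Since $u_{\mathcal H}$ is $\mathcal H$-linear, $(h_1\otimes h_2)\,u\,(1\otimes S(h_3))=u\,(h\otimes1)$. Apply $1\otimes\lambda$ and use the trace property. This gives $hb=bh$, so $b$ is $\mathcal H$-linear.

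*Step 3: the second average.* Differentiating $c_{V\otimes\mathcal H}=(1\otimes c_{\mathcal H})(c_V\otimes1)$ gives
$$u_{V\otimes\mathcal H}=u_V\otimes1+(c_V^{-1}\otimes1)(1\otimes u_{\mathcal H})(c_V\otimes1).$$
Each term lies in $\operatorname{End}_R(X\otimes V)\otimes\mathcal H\otimes\Omega$, and the left side is the image of $(1\otimes\Delta)u$. Apply $\lambda$ to the factor $\mathcal H$, using $h_1\lambda(h_2)=\lambda(h)1$. We get
$$b\otimes1=\beta u_V+c_V^{-1}(1\otimes b)c_V .$$
For $V=X$ this says
$$\beta\,\dot c_X=c_X(b\otimes1)-(1\otimes b)c_X .$$
The partial trace of the first term on the right is $\zeta b$. That of the second is $x\mapsto x_{-1}b(x_0)$, which also equals $\zeta b$ because $b$ is $\mathcal H$-linear. By (9), $\alpha\beta\,\partial\zeta=0$. ∎

Now let $k=v_p(\operatorname{ord}\zeta)$, and assume $k\ge1$. Let $\xi$ be a power of $\zeta$ of order $p^k$. Then $N\partial\xi=0$, and there is an exact sequence
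$$0\to R\,\partial\xi\to\Omega_{R/\mathbb Z}\to\Omega_{R/\mathbb Z[\xi]}\to0 .$$
The last two modules are cyclic, and their annihilators are the corresponding differents [Se, III, §7]. By transitivity of the different, the annihilator of $\partial\xi$ is generated by the different of $\mathbb Q(\xi)$. Therefore
$$v_p(N)\ge k-\tfrac1{p-1}.$$
Since $k$ and $v_p(N)$ are integers, $k\le v_p(2N)$. This proves Theorem B′, and hence Theorem B.

## 5. Proof of Theorem C

Let $K$ be the smash coproduct of §2. Let $X\in\mathcal Z(K)$ be simple of degree $1$, with dimension $d$ and twist $\theta$. We combine a bound that is good when $v_p(d)$ is small with one that is good when $v_p(d)$ is large. The first refines the determinant method of [EG].

**Lemma 5.1.** *We have $\theta^{Nd}=\xi\delta^2$ for some $\xi,\delta$ with $\xi^r=1$ and $\delta^N=1$.*

*Proof.* Define operators on $K\otimes X$ by
$$P(k\otimes x)=k_1\otimes k_2x,\qquad P'(k\otimes x)=k_2\otimes k_1x,$$
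$$Q(k\otimes x)=kx_{-1}\otimes x_0,\qquad Q'(k\otimes x)=x_{-1}k\otimes x_0 .$$
Then $PQ(k\otimes x)=k_1x_{-2}\otimes k_2x_{-1}x_0=\theta\,k_1x_{-1}\otimes k_2x_0$. By (2), $PQ=\theta\,Q'P'$.

Let $\pi_n:K\to H$ take the coefficient of $e_n$. Regard $X$ as an $H$-module through $He_1$, and as an $H$-comodule through the Hopf map $\pi_0$. Let $P_0,P_0',Q_0,Q_0'$ be the operators on $H\otimes X$ given by the same four formulas.

The character $\varepsilon\pi_1$ of $K$ has order $r$. So $\varphi(x)=\varepsilon\pi_1(x_{-1})x_0$ satisfies $\varphi^r=1$. Moreover $\pi_1(x_{-1})\otimes x_0=\pi_0(x_{-1})\otimes\varphi(x_0)$. Restricting $PQ=\theta Q'P'$ to $He_1\otimes X$ therefore gives
$$P_0(1\otimes\varphi)Q_0=\theta\,Q_0'(\tau\otimes1)P_0' .$$
Conjugation by $S\otimes1$ takes $P_0^{-1}$ to $P_0'$ and $Q_0^{-1}$ to $Q_0'$. Taking determinants,
$$\theta^{Nd}=(\det\varphi)^N(\det\tau)^{-d}(\det P_0\det Q_0)^2 .$$

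For an $H$-module $V$, let $D(V)$ be the determinant of $h\otimes v\mapsto h_1\otimes h_2v$. By coassociativity,
$$D(V\otimes W)=D(V)^{\dim W}D(W)^{\dim V}.$$
Since $V\otimes H\cong H^{\oplus\dim V}$, we get $D(V)^N=1$. Thus $(\det P_0)^N=1$. The same argument with comodules gives $(\det Q_0)^N=1$. ∎

For simple objects $X',Y$ of $\mathcal Z(K)$, put $\phi_{X'}(Y)=\operatorname{tr}(c_{Y,X'}c_{X',Y})/d_{X'}$. These numbers are cyclotomic integers, and
$$\sum_Y\phi_{X'}(Y)\overline{\phi_X(Y)}=\delta_{X,X'}\,f,\qquad f=(rN/d)^2 .\tag{10}$$
We also use Galois symmetry for Drinfeld doubles ([SZ]; [DLN, Theorem II]). It says that each Galois automorphism $\sigma$ induces a permutation $\hat\sigma$ of the simple objects with
$$\sigma\circ\phi_X=\phi_{\hat\sigma X},\qquad\theta_{\hat\sigma X}=\sigma^2(\theta_X).$$

**Lemma 5.2.** *$d$ divides $N$.*

*Proof.* For $\xi^r=1$, let $J_\xi$ be the one-dimensional object with trivial action and with coaction given by the central grouplike $\sum\xi^ne_n$. Its double braiding with a simple $Y$ is $\xi^{\deg Y}$. Tensoring with $J_\xi$ thus multiplies twists in degree $1$ by $\xi$. So the $J_\xi$ act freely on the simple objects of degree $1$.

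Taking $X'=X\otimes J_\xi$ in (10) gives $\sum_Y\xi^{\deg Y}|\phi_X(Y)|^2=\delta_{\xi,1}f$. Hence
$$\sum_{\deg Y=1}|\phi_X(Y)|^2=f/r .$$
The summand is constant on the orbits, which have size $r$. So $f/r^2=(N/d)^2$ is an algebraic integer. ∎

Fix a prime $p$ and put $k=v_p(\operatorname{ord}\theta)$. The next estimate is of the kind studied in [CPS]. We include a proof of the form we need.

**Lemma 5.3.** *We have $k\le v_p(f)+1$ for odd $p$, and $k\le v_2(f)+4$ for $p=2$.*

*Proof.* Let $F$ be the abelian number field generated by the values of $\phi_X$, and let $\mathfrak D_F$ be its different. For $y\in\mathfrak D_F^{-1}$, Galois symmetry and (10) give
$$yf=\sum_Y\operatorname{Tr}_{F/\mathbb Q}\big(y\phi_X(Y)\big)\,\overline{\phi_X(Y)} .$$
The right side is an algebraic integer. So $v_p(\mathfrak D_F)\le v_p(f)$.

Assume $k\geq 1$, and let $\xi$ be a power of $\theta$ of order $p^k$. If $\sigma$ fixes $F$, then $\hat\sigma X=X$, so $\sigma^2\xi=\xi$. Hence the conjugates of $\xi$ over $F$ are among the $\xi^u$ with $u^2\equiv1\pmod{p^k}$. Apart from $\xi$, there is at most one for odd $p$, and there are at most three for $p=2$.

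The different $\mathfrak D_{F(\xi)/F}$ divides the product of the differences $\xi-\xi^u$ over these other conjugates. Each difference has valuation at most $1/(p-1)$. By transitivity of the different,
$$k-\tfrac1{p-1}=v_p(\mathfrak D_{\mathbb Q(\xi)})\le v_p(\mathfrak D_{F(\xi)})\le v_p(f)+v_p(\mathfrak D_{F(\xi)/F}).$$
The lemma follows. ∎

*Proof of Theorem C.* Put $a=v_p(N)$, $b=v_p(r)$ and $t=v_p(d)$. Let $\epsilon=1$ if $p=2$ and $\epsilon=0$ otherwise. By Lemma 5.2, $t\le a$.

If $t\le b+\epsilon$, Lemma 5.1 gives
$$k\le a+t+\max(b,\,a-\epsilon)\le2a+b .$$
If $t\ge b+\epsilon+1$, then $v_p(f)=2(a+b-t)\le2a-2-2\epsilon$, and Lemma 5.3 gives $k\le2a$.

Thus $\theta^{rN^2}=1$ for every simple object of degree $1$, and Lemma 2.1 gives $\exp_\tau(H)\mid N^2$. ∎

## References

* [CM] J. Cuadra, E. Meir, *On the existence of orders in semisimple Hopf algebras*, arXiv:1307.3269.
* [CPS] A. Czenky, J. Plavnik, A. Schopieray, *On Frobenius–Schur exponent bounds*, arXiv:2404.06643v2.
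* [DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).
* [DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015).
* [DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. Reine Angew. Math. 677 (2013).
* [EG] P. Etingof, S. Gelaki, *On the exponent of finite-dimensional Hopf algebras*, Math. Res. Lett. 6 (1999).
* [ENO] P. Etingof, D. Nikshych, V. Ostrik, *Weakly group-theoretical and solvable fusion categories*, Adv. Math. 226 (2011).
* [Fo] J.-M. Fontaine, *Formes différentielles et modules de Tate des variétés abéliennes sur les corps locaux*, Invent. Math. 65 (1982).
* [Ga] C. Galindo, *Coherence for monoidal G-categories and braided G-crossed categories*, J. Algebra 487 (2017).
* [GR] C. Galindo, E. Rowell, *Braid representations from unitary braided vector spaces*, J. Math. Phys. 55 (2014).
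* [Ki] A. Kirillov Jr., *On G-equivariant modular categories*, arXiv:math/0401119.
* [KSZ] Y. Kashina, Y. Sommerhäuser, Y. Zhu, *On higher Frobenius–Schur indicators*, Mem. Amer. Math. Soc. 181 (2006).
* [LL] N. Li, N. Li, *Exponents of factorized groups and Kashina's conjecture for group-theoretical Hopf algebras*, arXiv:2608.14972.
* [LS] R. Larson, M. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. 91 (1969).
* [MVW] S. Montgomery, M. Vega, S. Witherspoon, *Hopf automorphisms and twisted extensions*, arXiv:1601.00228.
* [Na] S. Natale, *The core of a weakly group-theoretical braided fusion category*, Internat. J. Math. 29 (2018).
* [Ni] D. Nikshych, *Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories*, Selecta Math. 14 (2008).
* [NS] S.-H. Ng, P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007).
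* [Se] J.-P. Serre, *Local Fields*, Springer, 1979.
* [SV1] D. Sage, M. Vega, *Twisted Frobenius–Schur indicators for Hopf algebras*, J. Algebra 354 (2012).
* [SV2] D. Sage, M. Vega, *Twisted exponents and twisted Frobenius–Schur indicators for Hopf algebras*, arXiv:1402.5201.
* [SZ] Y. Sommerhäuser, Y. Zhu, *Hopf algebras and congruence subgroups*, Mem. Amer. Math. Soc. 219 (2012).
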